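\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}
\usepackage[width=16.5cm,height=23cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\MHH}{\mathbf{MHH}}
\newcommand{\THH}{\mathbf{THH}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\SH}{\mathscr{SH}}
\newcommand{\Fil}{\mathrm{Fil}}
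\newcommand{\gr}{\mathrm{gr}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{Hochschild homology of integral motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the motivic Hochschild homology of motivic cohomology with coefficients in $\ZZ$ and in $\ZZ/m$.
Over an algebraically closed field we give generators and relations for the integral coefficient ring.
It consists of a weight-filtered form of B\"okstedt's groups and of $\tau$-torsion classes with nontrivial products.
Over an arbitrary base scheme we split the spectrum into finite Tate motives constructed from the Witt vectors.
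\end{abstract}

\section{Introduction}

Let $S$ be a scheme and let $\M\ZZ\in\SH(S)$ be Spitzweck's motivic cohomology ring spectrum \cite{Sp}.
Its motivic Hochschild homology is
\[
\MHH(\ZZ)=\M\ZZ\wedge_{\M\ZZ\wedge\M\ZZ}\M\ZZ\simeq S^1\otimes\M\ZZ ,
\]
and $\MHH(\ZZ/m)$ is formed in the same way from $\M\ZZ/m$.
In topology, B\"okstedt \cite{Bo} proved two theorems: $\THH_*(\FF_p)$ is polynomial on a class of degree two, and the only nonzero groups of $\THH_*(\ZZ)$ in positive degrees are $\THH_{2n-1}(\ZZ)=\ZZ/n$.
Dundas, Hill, Ormsby and {\O}stv{\ae}r \cite[Theorem 1.1]{DHOO} found the motivic form of the first theorem.
They gave a presentation of the ring $\MHH_\star(\FF_p)$ over an algebraically closed field of characteristic different from $p$.
It contains infinitely many $\tau$-torsion classes, where $|\tau|=(0,-1)$.

This paper gives the motivic form of the second theorem.
It also determines the spectra $\MHH(\ZZ)$ and $\MHH(\ZZ/m)$ for every $m$ and over every base.

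The augmentation ideal of $\MHH_\star(\ZZ)$ is torsion. Thus
\[
\MHH_\star(\ZZ)=\M\ZZ_\star\oplus\bigoplus_p\JJ_p ,
\]
where $\JJ_p$ is a $p$-primary ideal.
We describe $\JJ_p$ by means of the $\FF_p$-algebra
\[
C=\bigotimes_{i\geq1}\Gamma(\mu_i)\otimes\Lambda(\lambda_i),\qquad
|\mu_i|=(2p^i,p^i-1),\quad |\lambda_i|=(2p^i-1,p^i-1).
\]
Let $\partial_i$ be the derivation that sends $\gamma_k\mu_i$ to $\gamma_{k-1}\mu_i$ and kills the other tensor factors. Put
\[
\beta=\sum_i\lambda_i\partial_i,\qquad \delta=\sum_i\lambda_{i+1}\partial_i^p,\qquad \VV=\beta\delta(C).
\]
Let $b_{n,j}\in C$ be the sum of all monomials $\lambda_i\prod_l\gamma_{k_l}\mu_l$ of bidegree $(2n-1,j(p-1))$, and let $\ell(n)$ be the $p$-adic valuation of $n!$.

\begin{theorem}\label{thm:ring}
Let $F$ be an algebraically closed field of characteristic different from $p$, so that $\M\ZZ_\star$ acts on $\JJ_p$ through $\pi_\star\M\ZZ_p^\wedge=\ZZ_p[\tau]$.
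As a $\ZZ_p[\tau]$-module, $\JJ_p$ is generated by the group $\VV$ and by classes
\[
\x_{n,j}\qquad (n\geq1,\ \ell(n-1)<j\leq\ell(n)),\qquad |\x_{n,j}|=(2n-1,j(p-1)).
\]
With the convention $\x_{n,\ell(n)+1}=0$, a complete set of relations is
\[
p\,\x_{n,j}=\tau^{p-1}\x_{n,j+1},\qquad p\,v=\tau^{p-1}v=0\quad(v\in\VV).
\]
The products are
\[
\x_{n,j}\cdot\x_{m,k}=b_{n,j}b_{m,k},\qquad \x_{n,j}\cdot v=b_{n,j}v,\qquad v\cdot v'=vv' ,
\]
where the right-hand sides are calculated in $C$ and belong to $\VV$.

Over any field $F$ of characteristic $p$ there is a multiplicative isomorphism $\JJ_p\cong\beta(C)\otimes K^M_*(F)/p$.
\end{theorem}

For example, at $p=2$ the classes $\x_{2,1}$, $\x_{4,2}$, $\x_{4,3}$ correspond to $\lambda_1$, $\lambda_1\mu_1$, $\lambda_2$. They satisfy
\[
2\x_{2,1}=0,\qquad 2\x_{4,2}=\tau\x_{4,3},\qquad 2\x_{4,3}=0,\qquad \x_{2,1}\x_{4,3}\neq0 .
\]
Inverting $\tau$ kills $\VV$ and returns B\"okstedt's groups, with their trivial products.
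In contrast, $\JJ_p$ is not nilpotent, since $b_{p^i,\ell(p^i)}=\lambda_i$.

Our second theorem is stated in terms of the additive group $W$ of $p$-typical Witt vectors.
The Frobenius and the multiplication by $p$ on $W$ each have a graded bar construction.
Filter its part of degree $n$ by the powers of the augmentation ideal, and let the Galois group act through the cyclotomic character.
The dual is then a finite complex of $p$-adic mixed Tate motives over $\ZZ$.
We write $X^0_{p,n}$ (for the Frobenius) and $X^1_{p,n}$ (for multiplication by $p$) for the $2n$-fold suspension of its totalization.
Definition~\ref{def:witt} gives the details.

\begin{theorem}\label{thm:split}
Over every scheme $S$ there are equivalences of $\M\ZZ$-modules
\begin{align}
\MHH(\ZZ)&\simeq\M\ZZ\oplus\bigoplus_p\bigoplus_{n\geq1}X^1_{p,n},\label{eq:Z}\\
\MHH(\FF_p)&\simeq\bigoplus_{n\geq0}X^0_{p,n}/p,\label{eq:Fp}\\
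\MHH(\ZZ/p^k)&\simeq\bigoplus_{i,n\geq0}\Sigma^{2i,0}X^1_{p,n}/p^k\qquad(k\geq2).\label{eq:Zpk}
\end{align}
The right-hand sides have products, given by the addition of Witt vectors and, in the index $i$, by divided powers.
The equivalences preserve products modulo summands with larger $n$.
Over an algebraically closed field they are equivalences of rings in the homotopy category.
\end{theorem}

The Chinese remainder theorem reduces $\ZZ/m$ to these cases.
Corollary~\ref{cor:galois} expresses the coefficient groups over any field of characteristic different from $p$ in terms of Galois cochains.
We do not know whether the splitting can be made multiplicative over every base.
The next result extends the torsion bound of \cite{DHOO}, which is the case $k=1$.

\begin{corollary}\label{cor:exponent}
Over an algebraically closed field of characteristic different from $p$, the $\tau$-power torsion in $\MHH_\star(\ZZ/p^k)$ is killed by $\tau^{k(p-1)}$ and by no smaller power of $\tau$.
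\end{corollary}

Mocchetti \cite{Mo} has calculated the $\tau$-inverted and mod-$\tau^{p-1}$ forms of $\MHH(\FF_p)$ with a Greenlees spectral sequence, and Dundas and {\O}stv{\ae}r \cite{DO} have determined $\M\ZZ_\star\M\ZZ$.
The tensor with $\mathbb G_m$ in normed spectra is a different construction.
It was calculated over $\CC$ for $\M\FF_2$ in \cite{BBDO}, and relative to $\MGL$ by Cranford \cite{Cr}.
At a prime that is not invertible on the base we use the calculation of the dual Steenrod algebra by Bachmann and Hopkins \cite{BH}.
If $p$ is invertible, our proofs can be run over $\ZZ[1/p]$ in place of $\ZZ$, with $r=p-1$ in Lemma~\ref{lem:arith}(ii), and then \cite{HKO,Sp} suffice.

The proofs are divided into the following steps.
\begin{enumerate}
\item[Step 1] The cells of $\MHH(\ZZ)$ at $p$ form the algebra $C$, and $\beta$, $\delta$ are the Bocksteins for $p$ and $\tau^{p-1}$ (Proposition~\ref{prop:cells}). This uses the Chow degree argument and the relations of \cite{DHOO}. We treat $\FF_p$ at the same time by working relative to $\mathbb S[z]$, as in \cite{BMS,KN}.
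\item[Step 2] Over $\Lambda(\beta,\delta)$, the algebra $C$ is free apart from explicit zigzags (Lemma~\ref{lem:zigzag}). Splitting off the free part, in the manner of Mahowald's work on $bo\wedge bo$ \cite{Ma}, proves Theorem~\ref{thm:ring}.
\item[Step 3] Descent along $\MGL$ gives a multiplicative filtration over $\ZZ$ with layers $X^e_{p,n}$ (Proposition~\ref{prop:filtration}). It is modeled on the even filtration of \cite{HRW}. We identify the layers using Positselski's description of Tate motives by filtered Galois modules \cite{Po}, and the description of the Frobenius kernel of $W$ in \cite{BL,Dr}. For the role of this kernel in topological Hochschild homology, see \cite{De}.
\item[Step 4] The filtration splits over $\CC$, then over $\RR$, and finally over $\ZZ$ (Proposition~\ref{prop:integers}). Related comparisons between bases appear in \cite{BBX,BO}.
\item[Step 5] The calculation of $\THH_*(\ZZ/p^k)$ by Krause and Nikolaus \cite{KN} reduces \eqref{eq:Zpk} to \eqref{eq:Z}.
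\end{enumerate}

\subsection{Notation}

\begin{tabular}{l|l}
$p$, $q$, $\ell(n)$ & a fixed prime, $p-1$, the $p$-adic valuation of $n!$\\
$H$, $\otimes$ & the $p$-completion of $\M\ZZ$, the smash product over $H$\\
$d$, $w$, $d-w$ & degree, weight and coweight of the bidegree $(d,w)$\\
$t$, $\rho$ & the class $\tau^{p-1}$, the class of $-1$ in bidegree $(-1,-1)$\\
$\Gamma$, $\Lambda$, $\Sym$ & divided power, exterior and symmetric algebras\\
$\BAR A$ & $H\otimes_AH$, for an augmented commutative $H$-algebra $A$\\
$\chi$ & the $p$-adic cyclotomic character
\end{tabular}

\section{Motivic Hochschild homology and its cells}

Unless we say otherwise, the base is $\Spec\ZZ$ or a field.

\subsection{Cellular modules}

Put $F_0=\CC$ and $r=q$ if $p$ is odd, and put $F_0=\RR$ and $r=2$ if $p=2$.
Let $\varepsilon$ be an $\FF_p$-valued Galois character that cuts out the first layer of the cyclotomic $\ZZ_p$-extension of $\QQ$.

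\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item[(i)] The group $H^{i,w}(\ZZ;\ZZ/p^k)$ vanishes unless $0\leq i\leq w$. In this range it maps isomorphically to $H^i_{\et}(\ZZ[1/p];\ZZ/p^k(w))$, except that for $i=w=1$ the map is injective with cokernel $\ZZ/p^k$, generated by the unit $p$.
\item[(ii)] If $q\mid w$, then $H^{i,w}(\ZZ;\FF_p)\to H^{i,w}(F_0;\FF_p)$ is onto. Its kernel is spanned by $\varepsilon$ if $i=1$ and $w\geq r$, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\ZZ[1/p]$, motivic and \'etale cohomology agree for $i\leq w$ \cite{Ge,Vo}.
The groups $H^{*,w}(\FF_p;\ZZ/p^k)$ vanish for $w\neq0$ \cite{GL}.
By localization, passing from $\ZZ[1/p]$ to $\ZZ$ therefore only removes the unit $p$.
The vanishing for $i>w$ follows from the localization sequence for $\ZZ\subset\QQ$, since the residue map $K^M_w(\QQ)\to\bigoplus_lK^M_{w-1}(\FF_l)$ is onto.

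In (ii) the \'etale coefficients are constant.
By Kronecker--Weber, $H^1_{\et}(\ZZ[1/p];\FF_p)$ is spanned by $\varepsilon$, together with $\rho$ if $p=2$.
For odd $p$ the cohomological dimension is at most two, and $H^2=0$ by Tate's Euler characteristic formula.
For $p=2$ the higher groups agree with those of $\RR$. This follows from the Brauer group in degree two and from Poitou--Tate in higher degrees.
\end{proof}

A \emph{cell} is a suspension $\Sigma^{d,w}H$.
By a \emph{module} we mean an $H$-module built from cells, and limits are formed in this category.
Base change means pullback followed by extension of scalars to the new $H$.

Since $\pi_\star H$ lies in nonnegative coweights, modules have a Postnikov $t$-structure with respect to coweight. Connectivity always refers to coweight.
The heart consists of the graded modules over the graded local ring $\bigoplus_w\pi_{w,w}H$.
The residue field of this ring defines a commutative $H$-algebra $\Bbbk$ with $\pi_\star\Bbbk=\FF_p$.
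We call
\[
\omega Z=\pi_\star(\Bbbk\otimes Z)
\]
the \emph{cells of $Z$}, and we call $\pi_\star Z\to\omega Z$ the Hurewicz map.
The functor $\omega$ satisfies the K\"unneth formula and commutes with base change.
The quotient $\ZZ_p$ of the same local ring gives a variant $\omega_{\ZZ_p}$.
An \emph{operation} is a natural transformation of $\omega$ that commutes with bigraded suspension.

A module has \emph{finite type} if it has a cell structure with finitely many cells of coweight at most $c$, for every $c$.
The usual properties of almost perfect modules over a connective local ring apply.
Finite type is preserved by cofibers, retracts and tensor products.
It is also preserved by sequential limits and colimits whose layers have connectivity tending to infinity.
By Nakayama's lemma, $\omega$ detects connectivity and equivalences among modules of finite type.
Each such module $Z$ has a minimal cell structure, whose cells give a basis of $\omega Z$.

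A module is \emph{sparse} if it is built from cells whose weights are divisible by $q$.
Let $K$ be the cofiber of $t\colon\Sigma^{0,-q}H/p\to H/p$. It is defined over $\ZZ$ by Lemma~\ref{lem:arith}.

Now let $F$ be algebraically closed of characteristic different from $p$, so that $\pi_\star H=\ZZ_p[\tau]$.
Then $K$ is the Koszul complex on $p$ and $t$.
For sparse $Z$, the group $\omega Z$ is the part of $\pi_\star(K\otimes Z)$ in weights divisible by $q$.
The operations on sparse modules form the exterior Hopf algebra
\[
\EE=\Lambda(\beta,\delta),\qquad |\beta|=(-1,0),\quad|\delta|=(-1,q),
\]
on the two Bocksteins.
We choose their signs so that the cellular differential of a minimal cell structure is $p\beta-t\delta$ modulo $(p,t)^2$.

\begin{lemma}\label{lem:free}
Let $Z$ be a sparse module of finite type over $F$. Suppose that $\omega Z=\Phi\oplus D$ as an $\EE$-module, with $\Phi$ free.
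\begin{enumerate}
\item[(i)] There is a splitting $Z\simeq T\oplus Z'$ with $\omega T=\Phi$ and $\omega Z'=D$, where $T$ is a sum of suspensions of $K$. In weights divisible by $q$, the Hurewicz map identifies $\pi_\star T$ with $\beta\delta\Phi$.
\item[(ii)] If $D$ lies in positive degrees, $d\leq0$ and $q\mid w$, then the Hurewicz map identifies $\pi_{d,w}Z$ with the $\EE$-invariants in $\omega_{d,w}Z$.
\end{enumerate}
Over a perfect field of characteristic $p$ the same holds with $\Lambda(\beta)$, $H/p$, $\beta\Phi$ in place of $\EE$, $K$, $\beta\delta\Phi$.
\end{lemma}
\begin{proof}
The module $K$ is self-dual up to suspension, and $\omega K$ is free of rank one over $\EE$.
Maps from sparse suspensions of $K$ to $Z$ correspond to elements of $\omega Z$.
Maps in the other direction correspond to linear forms on $\omega Z$, as one checks when $Z$ is a cell.
So every $\EE$-linear map between $\omega Z$ and such a suspension of $\omega K$, in either direction, is realized.
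A sum of finite type is also a product.
Hence the inclusion of $\Phi$ and the projection onto $\Phi$ are realized by maps $T\to Z\to T$, and their composite is an equivalence.
In weights divisible by $q$, the group $\pi_\star K$ is $\FF_p$, generated by the bottom cell. This proves (i).

In (ii) we have $\pi_{d,w}Z'=0$, and the invariants of $\Phi$ are $\beta\delta\Phi$.
Over a perfect field of characteristic $p$ we have $\pi_\star H=\ZZ_p$ by \cite{GL}, and the same proof applies.
\end{proof}

\subsection{The Tor spectral sequence}

Make $\M\ZZ$ an algebra over $\mathbb S[z]=\Sigma^\infty_+\mathbb N$ by $z\mapsto p$. For $e\in\{0,1\}$ define augmented commutative $H$-algebras
\[
A^1=H\wedge\M\ZZ,\qquad A^0=H\wedge_{\mathbb S[z]}\M\ZZ,\qquad M^e=\BAR A^e .
\]
Then $A^0/p=\M\FF_p\wedge\M\FF_p$, so $M^0/p=\MHH(\FF_p)$.
Since $\M\QQ\wedge\M\QQ\simeq\M\QQ$ \cite{CD,Sp}, the augmentation ideals of $\M\ZZ\wedge\M\ZZ$ and $\MHH(\ZZ)$ are torsion.
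Their $p$-primary summands are the augmentation ideals $\bar A^1$ and $\bar M^1$.

The spectrum $\M\FF_p\wedge\M\FF_p$ is the free $\M\FF_p$-module on the Milnor monomials.
This is proved in \cite{HKO} and \cite[Theorem 10.26]{Sp} when $p$ is invertible, and in \cite{BH} in general.
As in \cite{DHOO}, we write $\xi_i$ and $\tau_i$ for the conjugate generators. Their bidegrees are $(2p^i-2,p^i-1)$ and $(2p^i-1,p^i-1)$.

\begin{lemma}\label{lem:A}
The algebra $A^e$ is a module of finite type, and
$\omega A^e=\FF_p[\xi_i]_{i\geq1}\otimes\Lambda(\tau_i)_{i\geq e}$.
For $i\geq1$, the classes $\xi_i$ and $\tau_i$ are, up to sign, the images of the two cells under a map from a suspension of $H/p$.
The class $\tau_0$ lies in the Hurewicz image of $A^0$.
\end{lemma}
\begin{proof}
The $H$-module $A^0$ is the cofiber of $z-p=0$ on $A^1$. So $A^0\simeq A^1\oplus\Sigma A^1$, which gives the statement about $\tau_0$.
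It also shows that $A^1/p$ is a retract of a free $H/p$-module of finite type.
The formula for $\omega A^e$ and the relations $\beta\tau_i=\pm\xi_i$ for $i\geq1$ are known over fields of characteristic different from $p$ \cite[\S5]{Ho}, \cite{DO}.
They hold in general because $\omega$ commutes with base change.

The Bockstein $\beta$ is acyclic on $\omega\bar A^1$.
Choose classes $x$, including the $\tau_i$ for $i\geq1$, such that the $x$ and the $\beta x$ form a basis.
Each $x$ lifts to $\pi_\star(\bar A^1/p)$, and so defines a map from a suspension of $H/p$ to $\bar A^1$.
The sum of these maps is an isomorphism on cells, hence an equivalence modulo $p$.
Both sides are $p$-power torsion, so it is an equivalence.
\end{proof}

The next lemma is the Chow degree argument of \cite[\S3.2]{DHOO}.

\begin{lemma}\label{lem:bar}
Let $A$ be an augmented commutative $H$-algebra of finite type with $\omega A=\Sym(\Xi)\otimes\Lambda(\Upsilon)$.
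Assume that $\Xi$ lies in bidegrees $(2w,w)$ with $w>0$, and $\Upsilon$ in bidegrees $(2w+1,w)$ with $w\geq0$.
If $p=2$ and $\Xi\neq0$, assume also that the weights of $\Upsilon$ are odd or zero.
Then $\BAR A$ has finite type, and $\omega\BAR A=\Lambda(\sigma\Xi)\otimes\Gamma(\sigma\Upsilon)$ as a Hopf algebra.
\end{lemma}
\begin{proof}
The skeletal filtration shows that $\BAR A$ has finite type. It gives a spectral sequence whose $E^2$ page is the stated Hopf algebra.
A monomial of filtration $f$ with $s$ exterior factors satisfies $d-2w=2f-s$.
The differential on $E^k$ therefore lowers $s$ by $2k-1$.
The generators have $s\leq1$, so the spectral sequence collapses at $E^2$.

In a fixed bidegree, lowering $f$ by one lowers $s$ by two.
Thus classes with $s\leq1$ have unique representatives, both in $\omega\BAR A$ and in its tensor square.
So the divided power relations and the coproducts of the generators hold in the abutment.
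For $x\in\Xi$, the square of $\sigma x$ vanishes if $p$ is odd.
If $p=2$, it lies in $\sigma\Upsilon$ and has positive even weight, so it vanishes as well.
\end{proof}

It follows that $M^e$ is sparse of finite type. With $\mu_i=\sigma\tau_i$ and $\lambda_i=\sigma\xi_i$, we have
\[
\omega M^e=C^e:=\bigotimes_{i\geq e}\Gamma(\mu_i)\otimes\bigotimes_{i\geq1}\Lambda(\lambda_i),\qquad C=C^1\subset C^0 .
\]
Define a further grading, the \emph{level}, by giving $\gamma_k\mu_i$ level $kp^i$ and $\lambda_i$ level $p^i$.
Let $C^e_n$ be the part of level $n$. It is finite-dimensional.

\begin{lemma}\label{lem:bider}
\begin{enumerate}
\item[(i)] Let $\mathfrak d$ be both a derivation and a coderivation of $C^e$, of bidegree $(-1,0)$, $(-1,q)$ or $(0,q)$. Then $\mathfrak d$ is, respectively, $\sum u_i\lambda_i\partial_i$, $\sum u_i\lambda_{i+1}\partial_i^p$ or $\sum u_i\mu_{i+1}\partial_i^p$ for some $u_i\in\FF_p$.
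\item[(ii)] Suppose a connected graded Hopf algebra acts on $C^e$ by degree-preserving operators, and that the product and coproduct are linear for this action. Then the action preserves the level.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak d\neq0$ be a derivation and a coderivation.
Among the generators $\gamma_{p^k}\mu_i$ and $\lambda_i$, let $x$ have least degree subject to $\mathfrak dx\neq0$.
Then $\mathfrak dx$ is primitive, and the primitives are spanned by the $\mu_i$ and $\lambda_i$.

In the three cases of (i), the bidegrees allow only $\mu_i\mapsto\lambda_i$, $\gamma_p\mu_i\mapsto\lambda_{i+1}$ and $\gamma_p\mu_i\mapsto\mu_{i+1}$.
The summands listed in (i) are derivations and coderivations with these values. Subtracting them in turn proves (i).

If (ii) fails, take a homogeneous element $\phi$ of least grading that does not preserve the level.
The middle terms of its coproduct preserve the level.
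So a nonzero component of $\phi$ that shifts the level is a derivation and a coderivation.
It sends some generator to a nonzero primitive of the same degree.
But a generator and a primitive of the same degree have the same level.
\end{proof}

We use three results of \cite[\S2.2, \S3.1]{DHOO}. Over an algebraically closed field of characteristic different from $p$,
\begin{equation}\label{eq:DHOO}
t\,\sigma\xi_{i+1}=0\ \text{ in }\MHH_\star(\FF_p),\qquad \MHH_\star(\FF_p)[\tau^{-1}]=\FF_p[\tau^{\pm1},\sigma\tau_0].
\end{equation}
Over $\RR$,
\begin{equation}\label{eq:DHOOreal}
\tau\,\sigma\xi_{i+1}=\rho\,\sigma\tau_{i+1}\ \text{ in }\MHH_\star(\FF_2).
\end{equation}

\begin{proposition}\label{prop:cells}
Over an algebraically closed field of characteristic different from $p$, the classes $\mu_i$ and $\lambda_i$ can be rescaled so that $\EE$ acts on $\omega M^e=C^e$ by
\[
\beta=\sum_{i\geq1}\lambda_i\partial_i,\qquad\delta=\sum_{i\geq e}\lambda_{i+1}\partial_i^p .
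\]
\end{proposition}
\begin{proof}
It suffices to treat $e=0$. Lemma~\ref{lem:bider}(i) gives both formulas up to coefficients.
The coefficients of $\beta$ are nonzero by Lemma~\ref{lem:A}.
By \eqref{eq:DHOO}, each $\lambda_{i+1}$ is in the image of the $t$-Bockstein, so the coefficients of $\delta$ are nonzero.
Now rescale inductively so that $\beta\mu_{i+1}=\lambda_{i+1}=\delta\gamma_p\mu_i$.
\end{proof}

\subsection{A complex with two Bocksteins}

Let $a_{n,j}\in C^0_n$ be the sum of all monomials $\prod_i\gamma_{k_i}\mu_i$ of bidegree $(2n,jq)$.
These monomials correspond to the ways of writing $n$ as a sum of $n-jq$ powers of $p$.
By Legendre's formula, $n-q\ell(n)$ is the sum of the $p$-adic digits of $n$.
Hence $a_{n,j}\neq0$ exactly when $0\leq j\leq\ell(n)$.
We have $a_{n,0}=\gamma_n\mu_0$, and $a_{n,\ell(n)}$ is the monomial whose exponents are the digits of $n$.

Let $b_{n,j}\in C^0_n$ be the sum of all monomials of bidegree $(2n-1,jq)$ with exactly one exterior factor.
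Comparing monomials gives
\begin{equation}\label{eq:zigzag}
\beta a_{n,j}=b_{n,j},\qquad\delta a_{n,j}=b_{n,j+1},\qquad\partial_0a_{n,j}=a_{n-1,j}.
\end{equation}
Consequently $\beta$ and $\delta$ kill the $b_{n,j}$.
If $j>\ell(n-1)$, then $a_{n,j}$ and $b_{n,j}$ do not involve $\mu_0$, and $b_{n,j}$ is the element of $C$ defined in the introduction.

Let $D^0_n$ be the span of all the $a_{n,j}$ and $b_{n,j}$.
For $n\geq1$ let $D^1_n$ be the span of those with $j>\ell(n-1)$, and let $D^1_0=\FF_p$.
These are $\EE$-modules concentrated in degrees $2n-1$ and $2n$.

\begin{lemma}\label{lem:zigzag}
The $\EE$-module $C^e_n$ is the direct sum of $D^e_n$ and a free module.
\end{lemma}
\begin{proof}
A finite graded $\EE$-module is free if its $\beta$-homology and $\delta$-homology vanish \cite{AM}, and free $\EE$-modules are injective.
So it suffices to show that $D^e_n\subset C^e_n$ induces isomorphisms on both homologies.

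Write $\Gamma(\mu_i)=\FF_p[\mu_i]/\mu_i^p\otimes\Gamma'_i$, where $\Gamma'_i$ is spanned by the $\gamma_{pk}\mu_i$.
The complexes $(\Gamma(\mu_i)\otimes\Lambda(\lambda_i),\beta)$ and $(\Gamma'_i\otimes\Lambda(\lambda_{i+1}),\delta)$ have homology $\FF_p$. Therefore
\begin{align*}
H(C^0,\beta)&=\Gamma(\mu_0),& H(C^0,\delta)&=\textstyle\bigotimes_{i\geq0}\FF_p[\mu_i]/\mu_i^p,\\
H(C^1,\beta)&=\FF_p,& H(C^1,\delta)&=\Lambda(\lambda_1)\otimes\textstyle\bigotimes_{i\geq1}\FF_p[\mu_i]/\mu_i^p .
\end{align*}
In level $n$, the groups in the first row are spanned by $a_{n,0}$ and by $a_{n,\ell(n)}$.
By \eqref{eq:zigzag}, these classes also span the two homologies of $D^0_n$.

For $e=1$ we may assume that $n$ is a positive multiple of $p$. Both modules are then $\beta$-acyclic, and $H(C^1_n,\delta)$ has dimension two.
Put $j=\ell(n-1)+1$. Then $H(D^1_n,\delta)$ has the basis $a_{n,\ell(n)}$, $b_{n,j}$.
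The first class is nonzero in $H(C^1_n,\delta)$ by the formula above.
Since $\ell(n-1)=\ell(n-p)$, the second contains the monomial $\lambda_1a_{n-p,\ell(n-p)}$.
It is not a boundary, because $\delta C^1$ lies in the ideal $(\lambda_2,\lambda_3,\dots)$.
\end{proof}

\section{Integral motivic Hochschild homology over algebraically closed fields}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Recall that $\JJ_p=\pi_\star\bar M^1$.
Assume first that $F$ is algebraically closed of characteristic different from $p$.
The homotopy of a sparse module is obtained from its part in weights divisible by $q$ by extension of scalars along $\ZZ_p[t]\to\ZZ_p[\tau]$. We restrict to these weights.

Lemmas~\ref{lem:free} and \ref{lem:zigzag} give
\[
\bar M^1\simeq T\oplus Z',\qquad\omega Z'=\bigoplus_{n\geq1}D^1_n .
\]
Since $\beta\delta D^1_n=0$, the Hurewicz map identifies $\pi_\star T$ with $\VV$. This group is killed by $p$ and by $t$.

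Give $Z'$ a minimal cell structure.
Since $\pi_\star H$ lies in degree zero, we can order the cells by degree.
The skeletal spectral sequence starts with a complex of free graded $\ZZ_p[t]$-modules, with a basis $\tilde a_{n,j}$, $\tilde b_{n,j}$ that lifts $a_{n,j}$, $b_{n,j}$.
Only multiples $n$ of $p$ occur, so this complex is a sum of two-term complexes, one for each $n$.
By homogeneity and \eqref{eq:zigzag}, the differential has the form
\[
\tilde a_{n,j}\longmapsto pu_j\,\tilde b_{n,j}-tu'_j\,\tilde b_{n,j+1}+t^2(\cdots),\qquad u_j,u_j'\in1+p\ZZ_p ,
\]
where $\tilde b_{n,\ell(n)+1}=0$.
It is injective modulo $t$.
Hence it is injective, its cokernel $J_n$ has no $t$-torsion, and $J_n/t$ is the $\FF_p$-vector space on the $b_{n,j}$.
The homology lies in odd degrees, so the spectral sequence collapses and $\pi_\star Z'=\bigoplus_nJ_n$.

We have $pJ_n\subset tJ_n$, so $\varpi=p/t$ is a well-defined endomorphism of $J_n$.
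On $J_n/t$ it sends $b_{n,j}$ to $b_{n,j+1}$.
Let $\x_{n,\ell(n-1)+1}$ be a homogeneous lift of $b_{n,\ell(n-1)+1}$, and put $\x_{n,j+1}=\varpi\x_{n,j}$.
Then $\x_{n,j}$ has Hurewicz image $b_{n,j}$.
Moreover $\x_{n,\ell(n)+1}=0$, since $J_n$ vanishes in weights above $q\ell(n)$.
The module with generators $\x_{n,j}$ and relations $p\x_{n,j}=t\x_{n,j+1}$ maps to $J_n$ by an isomorphism modulo $t$.
As $J_n$ has no $t$-torsion, the map is an isomorphism by Nakayama's lemma.
This proves the additive statement.

In particular $\VV$ is the $t$-power torsion of $\pi_\star\bar M^1$, and it contains every class of even degree.
A product of two classes $\x_{n,j}$ has even degree, and a product with a factor in $\VV$ is killed by $t$.
So every product of two generators lies in $\VV$.
The Hurewicz map is multiplicative and is injective on $\VV$. This gives the stated products.

Finally, over $\FF_p$ the module $\bar M^1$ is a sum of suspensions of $H/p$, by Lemma~\ref{lem:free} and the equality $H(C,\beta)=\FF_p$.
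The Hurewicz map identifies its homotopy with $\beta(C)$, multiplicatively.
For any field $F$ of characteristic $p$ we have $\pi_\star(H/p)=K^M_*(F)/p$ by \cite{GL}, and these classes lift to $\pi_\star H$.
Base change gives the last assertion.
\end{proof}

\section{Motivic Hochschild homology over the integers}

\subsection{Tate lattices and Witt vectors}

A \emph{lattice} is a finite module over $\ZZ$ whose cells all have degree zero.
Lattices are closed under extensions, duals and tensor products.
The cells of degree zero generate a second $t$-structure on modules, compatible with the tensor product. We denote its connective covers by $Z_{\geq d}$ and its homotopy objects by $\pi^\heartsuit_dZ$.
Since $\pi_{d,w}H=0$ for $d>0$, the lattices lie in its heart. In particular, they form an ordinary category.

There are no nonzero maps from a cell to a cell of smaller weight.
So every module $Z$ has a natural weight filtration $f_wZ\to Z$, where $f_wZ$ is built from cells of weight at least $w$ and the cofiber from cells of smaller weight.

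Let $\Pi=\pi_1^{\et}(\Spec\ZZ[1/p])$.
The \'etale realization $\RE L$ of a lattice is a finite free $\ZZ_p$-module with a continuous action of $\Pi$. Its underlying module is $\pi_{0,0}(L_\CC[\tau^{-1}])$.
It is filtered by the $\RE f_wL$, and $\Pi$ acts on $\gr^w$ by $\chi^w$.
We have $\omega_{\ZZ_p}L=\gr\RE L$.
The following lemma adapts \cite{Po} to our base.

\begin{lemma}\label{lem:lattice}
The symmetric monoidal functor $\RE$ from lattices to filtered $\Pi$-modules is fully faithful.
Let $V$ be a continuous $\Pi$-module with a finite decreasing filtration such that $\gr^wV$ is a finite sum of copies of $\ZZ_p(w)$.
If the filtration of $V\otimes\QQ$ splits equivariantly, then $V$ is the realization of a lattice.
\end{lemma}
\begin{proof}
Consider the cone of the map from the motivic cohomology complex of a lattice $L$ over $\ZZ$ to $R\Gamma_{\et}(\ZZ[1/p];\RE L)$.
By Lemma~\ref{lem:arith}(i) and induction on the cells, it has no cohomology in degrees $\leq0$ if $L$ has weights $\geq0$.
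If $L$ has weights $\geq1$, its first cohomology group is also torsion free.

The first statement gives $[H,L]=[H,f_0L]=(\RE f_0L)^\Pi$ for every lattice $L$. Full faithfulness follows by duality.

Let $w$ be the lowest weight of $V$. By induction, $V^{\geq w+1}$ is the realization of a lattice.
The class of $V$ in $H^1(\Pi;\Hom(\gr^wV,V^{\geq w+1}))$ is torsion.
By the second statement it comes from a motivic class, and this class defines the required extension of lattices.
\end{proof}

Call a graded Hopf algebra $P$ over $\ZZ_p$ \emph{polynomial} if it is connected, cocommutative, and a polynomial ring with finitely many generators in each degree. No signs are attached to this grading.
Let $I$ be its augmentation ideal and $QP=I/I^2$.
Multiplication by an integer $c$ on the group $\Spec P$ gives an endomorphism $[c]$ of $P$.
In each degree it is a combination of the binomial coefficients $\binom ci$, so it is defined for all $c\in\ZZ_p$.
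It acts on $I^j/I^{j+1}$ by $c^j$.

Let $g\in\Pi$ act on the degree $n$ part $P_n$ by $\chi(g)^{-n}[\chi(g)]$, and let $I^j\cap P_n$ be the part of weight at least $j-n$.
Rationally, the eigenspaces split this filtration.
By Lemma~\ref{lem:lattice}, there is a lattice $\LL_n(P)$ whose realization is the dual $P_n^\vee$.
The contravariant functor $\LL_*$ preserves tensor products, so $\LL_*(P)$ is a Hopf algebra in graded lattices.

For a map $\phi\colon P'\to P$ of polynomial Hopf algebras, let $B_\bullet(\phi)=P\otimes P'^{\otimes\bullet}$ be the bar construction that computes $\Tor^{P'}(P,\ZZ_p)$.
It is a simplicial polynomial Hopf algebra. Put
\[
\XX_n(\phi)=\Sigma^{2n,0}\Tot\LL_n(B_\bullet(\phi)).
\]
The normalized complex is finite in each degree $n$, so $\XX_n(\phi)$ is a finite module.
The coproduct of $B_\bullet(\phi)$ makes $\XX_*(\phi)$ a graded ring.
After regrading, $\omega\XX_*(\phi)$ is dual to
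\begin{equation}\label{eq:tor}
\Tor^{\Sym(QP'/p)}(\Sym(QP/p),\FF_p)=\Sym(\operatorname{coker}(Q\phi/p))\otimes\Lambda(\ker(Q\phi/p)).
\end{equation}
Hence a map of pairs induces an equivalence on $\XX_*$ if it induces a quasi-isomorphism on the two-term complexes $QP'\to QP$.

\begin{defn}\label{def:witt}
Let $\mathcal W^e=\ZZ_p[w_0,w_1,\dots]$ be the coordinate ring of $W$, graded by giving the Witt coordinate $w_i$ degree $p^{i+e}$.
The Frobenius induces $\phi^0\colon\mathcal W^1\to\mathcal W^0$, and multiplication by $p$ induces $\phi^1\colon\mathcal W^1\to\mathcal W^1$.
We set $X^e_{p,n}=\XX_n(\phi^e)$, and use the same symbol for its pullback to any scheme.
\end{defn}

We drop $p$ from the notation.
Both maps $Q\phi^e$ vanish modulo $p$.
So \eqref{eq:tor} shows that $\omega X^e_n$ and $C^e_n$ have the same dimension in every bidegree.
For example, $X^1_p=\Sigma^{2p-1,p-1}\M\FF_p$.

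\subsection{Descent along algebraic cobordism}

Let $G=H\wedge\MGL$. Then $\omega G$ is polynomial on classes in the bidegrees $(2i,i)$, $i\geq1$.
The orientation of $\M\ZZ$ is a map of commutative ring spectra \cite{Sp}, and it gives a map $G\to A^e$. Put
\[
O^e=A^e\otimes_GH,\qquad N^e=\BAR O^e,\qquad N'=\BAR\BAR G .
\]
The bar construction is the suspension of augmented commutative $H$-algebras.
So the Puppe sequence of $G\to A^e$ contains a cofiber sequence of cogroups
\begin{equation}\label{eq:puppe}
M^e\longrightarrow N^e\longrightarrow N' .
\end{equation}

\begin{lemma}\label{lem:N}
The modules $N^e$ and $N'$ have finite type.
The Hopf algebra $\omega N^e$ is a divided power algebra with one generator in bidegree $(2n,n-1)$ for each $n>e$.
The same holds for $\omega N'$ with $n>1$.
Both statements also hold for $\omega_{\ZZ_p}\otimes\QQ$.
\end{lemma}
\begin{proof}
The image of $\omega G\to\omega A^e$ is $\FF_p[\xi_i]_{i\geq1}$ \cite[\S6]{Ho}.
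So the Tor spectral sequence for $\omega O^e$ starts with an exterior algebra on classes of filtration at most one, and it collapses.
There is one generator in bidegree $(2i+1,i)$ for each $i\geq e$.

Rationally we have $A^1\simeq H$ and $A^0\simeq H\oplus\Sigma H$.
So $\omega_{\ZZ_p}O^e\otimes\QQ$ is exterior on classes in the same bidegrees.
Comparing dimensions shows that $\omega_{\ZZ_p}O^e$ is torsion free, with reduction $\omega O^e$.
It is graded commutative, so its classes of odd degree square to zero.
Thus $\omega O^e$ is exterior, also when $p=2$.
Now apply Lemma~\ref{lem:bar} to $O^e$, and twice to $G$.
The proof of that lemma also applies with rational coefficients.
\end{proof}

Let $N$ be a finite tensor product of copies of $N^e$ and $N'$.
Its cells have even degrees, and there are finitely many in each degree.
By parity, each cell attachment gives short exact sequences of homotopy objects.
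Hence $N_{\geq2n}$ is built from the cells of degree at least $2n$, and $\pi^\heartsuit_{2n}N$ is a lattice built from those of degree $2n$.
The odd homotopy objects vanish.
The functor $\pi^\heartsuit_{2*}$ preserves tensor products of such modules, as one checks on cells.

\begin{lemma}\label{lem:hopf}
The map of Hopf algebras $\pi^\heartsuit_{2*}N^e\to\pi^\heartsuit_{2*}N'$ is $\LL_*(\psi^e)$ for a map $\psi^e\colon P'\to P^e$ of polynomial Hopf algebras.
There is a multiplicative equivalence $\XX_*(\psi^e)\simeq X^e_*$.
\end{lemma}
\begin{proof}
Let $N$ be $N^e$ or $N'$. Let $\mathcal N=\RE\pi^\heartsuit_{2*}N$, and let $P$ be its graded dual.
By Lemma~\ref{lem:N}, the highest weight of $\mathcal N_n$ is at most $n-1$ for $n>0$.
The elements of weight $n-1$ are therefore primitive.
By the same lemma they generate $\mathcal N\otimes\QQ$.
So $\mathcal N$ is cocommutative as well as commutative, and so is $P$.

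The ring $(\gr P)/p$ is dual to $\omega N$. It is polynomial, and its generator of degree $n$ has weight $1-n$.
By Nakayama's lemma, $P$ is polynomial and its weight filtration is the one by powers of $I$.
An element $g\in\Pi$ acts by a Hopf automorphism, which is $\chi(g)^{1-n}$ on the indecomposables of degree $n$.
A Hopf automorphism is determined by its effect on indecomposables, because rationally these agree with the primitives.
So $g$ acts on $P_n$ by $\chi(g)^{-n}[\chi(g)]$.
The first assertion now follows from Lemma~\ref{lem:lattice}.

For the second, let $e=0$. Base change \eqref{eq:puppe} to $\CC$, invert $\tau$, and take homotopy in weight zero.
The homotopy of $M^0$ is finitely generated over $\ZZ_p$ in each degree. By \eqref{eq:DHOO} it is $\ZZ_p[\mu_0]$, and $\mu_0$ is primitive for degree reasons.
So $N'=N^0\otimes_{M^0}H$ becomes the cofiber of $\mu_0$ on $N^0$.
Both have even, torsion-free homotopy.
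Thus $\ZZ_p[\mu_0]\to\mathcal N^0\to\mathcal N'$ is a short exact sequence of connected Hopf algebras, finite free in each degree.
By \cite[\S4]{MM}, its dual is an exact sequence of graded flat group schemes
\[
0\longrightarrow\mathbb G_a^\sharp\longrightarrow\Spec P^0\longrightarrow\Spec P'\longrightarrow0 .
\]
Here $\mathbb G_a^\sharp$ is the spectrum of the divided power algebra on a class of degree one.
The Frobenius of $W$ is also faithfully flat with kernel $\mathbb G_a^\sharp$ \cite[\S3.4]{BL}, \cite[\S3.2]{Dr}.

Write $P_1'\to P_1$ and $P_2'\to P_2$ for these two resolutions of $\mathbb G_a^\sharp$.
Let $P'_{12}\subset P_1\otimes P_2$ be the coordinate ring of the quotient of $\Spec P_1\times\Spec P_2$ by the diagonal $\mathbb G_a^\sharp$.
This quotient is an extension of $\Spec P_1'$ by $\Spec P_2$.
So $P'_{12}$ is flat over $P_1'$ with fiber $P_2$, and lifts of the generators of $P_2$ make it a polynomial ring over $P'_1$.
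In particular, $0\to QP_1'\to QP'_{12}\to QP_2\to0$ is exact.
It follows that the map of pairs
\[
(P_1'\to P_1)\longrightarrow(P'_{12}\to P_1\otimes P_2)
\]
is a quasi-isomorphism on indecomposables.
By symmetry, the same holds for the second pair. This proves the case $e=0$.

The map $\omega N^1\to\omega N^0$ is the inclusion that omits the divided powers of $\mu_0$.
So $P^1$ is the quotient of $P^0$ by the ideal generated by its elements of degree one.
Divide every algebra in the above comparison by the ideal generated by its elements of degree one.
These are Hopf ideals, and the indecomposables of higher degree do not change.
The source $W$ of the Frobenius is replaced by the image of the Verschiebung.
The Verschiebung followed by the Frobenius is multiplication by $p$, so we obtain the case $e=1$.
\end{proof}

\begin{proposition}\label{prop:filtration}
Over $\ZZ$ there is a tower $\cdots\to\Fil^1\to\Fil^0=M^e$ of modules of finite type, with pairings $\Fil^m\otimes\Fil^n\to\Fil^{m+n}$ that lift the product, such that:
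\begin{enumerate}
\item[(i)] $\Fil^n$ is $n$-connective, and $\Fil^n/\Fil^{n+1}\simeq X^e_n$ compatibly with products;
\item[(ii)] $\omega\Fil^n$ maps isomorphically onto $C^e_{\geq n}=\bigoplus_{m\geq n}C^e_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathscr N^\bullet$ be the Amitsur complex of $M^e\to N^e$.
The only cell of coweight below two in either algebra is the unit.
So the fiber of $M^e\to N^e$ is $1$-connective, and $M^e\simeq\Tot\mathscr N^\bullet$.

Mapping \eqref{eq:puppe} to an augmented algebra gives a fiber sequence of loop spaces and loop maps.
The \v Cech nerve of a map of loop spaces is the bar construction for the action of its fiber on its source.
By Yoneda's lemma, $\mathscr N^\bullet$ is therefore the cobar construction $N^e\otimes N'^{\otimes\bullet}$, as a cosimplicial algebra in the homotopy category.

Put $\Fil^n=\Tot(\mathscr N^\bullet_{\geq2n})$.
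The pairings come from those of the connective covers.
The $n$th layer is $\Sigma^{2n,0}\Tot\pi^\heartsuit_{2n}\mathscr N^\bullet$.
A cosimplicial lattice is determined by its image in the homotopy category, so Lemma~\ref{lem:hopf} identifies this layer with $X^e_n$.

The $s$th layer of the Tot tower of $\Fil^n$ is $\Sigma^{-s}(N^e\otimes\bar N'^{\otimes s})_{\geq2n}$, where $\bar N'$ is the augmentation ideal.
By Lemma~\ref{lem:N}, its cells have bidegrees $(2m-s,m-j)$ with $j\geq s$ and $m\geq\max(n,2s)$.
Their coweights are at least $m$.
So $\Fil^n$ is $n$-connective and of finite type. This proves (i).

The tower gives a spectral sequence from $\bigoplus_n\omega X^e_n$ to $C^e$.
These have the same finite dimension in each bidegree, so it collapses, and $\omega\Fil^n$ injects into $C^e$.
The cells of $X^e_m$ have degree at most $2m$.
Hence $\gamma_k\mu_i\in\omega\Fil^{kp^i}$ and $\lambda_i\in\omega\Fil^{p^i}$.
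The pairings give $C^e_{\geq n}\subset\omega\Fil^n$, and the dimensions force equality.
\end{proof}

\subsection{The splitting over algebraically closed fields}

Fix $e$ and write $X_n=X^e_n$. The modules $X_n$ and $\Fil^n$ are sparse by Proposition~\ref{prop:filtration}(ii).
Call a section of $\Fil^n\to X_n$ \emph{standard} if it induces the inclusion $C^e_n\subset C^e_{\geq n}$ on cells. Put
\[
Z_n=X_n^\vee\otimes\Fil^{n+1}.
\]
The obstruction to a section is the boundary map $\kappa_n\in\pi_{-1,0}Z_n$, and it vanishes on cells.
The tensor product of a free $\EE$-module with any $\EE$-module is free, and $(D^e_n)^\vee\otimes D^e_m$ lies in degrees at least $2(m-n)-1$.
So Lemma~\ref{lem:zigzag} shows that
\begin{equation}\label{eq:positive}
\omega Z_n\text{ is the sum of a free $\EE$-module and an $\EE$-module in positive degrees.}
\end{equation}

\begin{lemma}\label{lem:closed}
Over an algebraically closed field, standard sections $s_n$ exist, and any choice of them is compatible with products.
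\end{lemma}
\begin{proof}
By \eqref{eq:positive} and Lemma~\ref{lem:free}(ii), we have $\kappa_n=0$.
The Bocksteins preserve the level.
So on cells, any section differs from the inclusion by an invariant element of $\omega_{0,0}Z_n$.
By the same lemma this element is realized, and we can subtract it.

The two maps $X_m\otimes X_n\to\Fil^{m+n}$ given by $s_m\cdot s_n$ and by $s_{m+n}$ agree on cells, and they agree after projection to $X_{m+n}$.
Their difference lifts to a class in $\pi_{0,0}((X_m\otimes X_n)^\vee\otimes\Fil^{m+n+1})$ that vanishes on cells.
This module also has the property \eqref{eq:positive}, so the class is zero.
\end{proof}

\subsection{The even case over the real numbers}

In this subsection $p=2$ and the base is $\RR$. We have
\[
\pi_\star H=\ZZ_2[\tau^2,\rho]/(2\rho),\qquad\pi_\star(H/2)=\FF_2[\tau,\rho],\qquad\pi_\star K=\FF_2[\rho],
\]
and $K\otimes H/\rho\simeq\Bbbk$.
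So the Hopf algebra $U$ of operations has dimension eight.
It contains $\EE$, by base change to $\CC$.
It also contains the $\rho$-Bockstein $\theta$ of $K\otimes Z$. This has bidegree $(0,1)$, and for degree reasons it is primitive with square zero.

The module $\omega K$ is free over $\EE$ on its top cell, which is killed by $\theta$.
Thus it is a suspension of $U\otimes_{\Lambda(\theta)}\FF_2$, and $U$ is generated by $\beta$, $\delta$ and $\theta$.
Similarly, $\omega(H/\rho)$ is a suspension of $U\otimes_\EE\FF_2$.
Since $\mathrm{Sq}^1\tau=\rho$, the operation $\theta$ joins the two middle cells of $K$.
So the filtration of $\omega K$ by degree has the quotients
\begin{equation}\label{eq:K}
\FF_2,\qquad\Sigma^{1,0}\omega(H/\rho),\qquad\Sigma^{2,-1}\FF_2 .
\end{equation}

For $Z$ of finite type, let $h_c$ be the dimension of $H(\omega Z,\theta)$ in coweight $c$.
Call $Z$ \emph{maximal} if $\pi_\star Z[\rho^{-1}]$ is free over $\pi_\star H[\rho^{-1}]=\FF_2[\rho^{\pm1},\tau^2]$, with $h_c$ generators in each coweight $c$.
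Tensor products of maximal modules, and duals of finite maximal modules, are maximal.

\begin{lemma}\label{lem:adams}
Let $Z$ be maximal, and suppose that $\omega Z$ is the sum of a free $\EE$-module and an $\EE$-module in positive degrees.
\begin{enumerate}
\item[(i)] A class in $\pi_{-1,0}Z$ that vanishes in $\omega Z$ and in $\pi_\star Z[\rho^{-1}]$ is zero.
\item[(ii)] Every $U$-invariant element of $\omega_{0,0}Z$ lies in the Hurewicz image.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $\Bbbk$-based Adams spectral sequence
\[
E_2^s(Z)=\Ext^s_U(\FF_2,\omega Z)\Longrightarrow\pi_\star Z .
\]
We assign to a class the bidegree of the homotopy group to which it contributes.
In a bounded range of coweights only finitely many cells of $Z$ matter.
Finite modules are complete with respect to $(2,\rho,\tau^2)$, and hence with respect to the dualizable algebra $\Bbbk$ \cite[\S2]{MNN}.
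As $E_2$ is finite in each tridegree, the spectral sequence converges strongly.

For finite connected Hopf algebras, induction and coinduction agree up to suspension. Change of rings therefore gives
\[
E_2(Z/\rho)=\Ext_\EE(\FF_2,\omega Z),\qquad E_2(K\otimes Z)=\Ext_{\Lambda(\theta)}(\FF_2,\omega Z).
\]
The ring $\Ext_\EE(\FF_2,\FF_2)$ lies in degree zero.
So the hypothesis shows that $E_2^s(Z/\rho)$ vanishes in degrees $\leq0$ when $s\geq1$.
By the long exact sequence of $Z/\rho$,
\begin{equation}\label{eq:inj}
\rho\colon E_2^s(Z)\to E_2^{s+1}(Z)\text{ is injective on classes of degree $\leq0$, for $s\geq1$.}
\end{equation}

Fix a coweight $c$ and consider degrees $d\ll0$.
There both $E_2(Z/\rho)$ and $\pi_\star(Z/\rho)$ vanish, so $\rho$ is bijective on $E_2(Z)$ and on $\pi_\star Z$.
Let $y_c$ be the dimension of $\bigoplus_sE^s_2(Z)$ in such a bidegree.
The corresponding dimension for $K\otimes Z$ is $h_c$.
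The long exact sequences of \eqref{eq:K} give $y_c\leq h_c+y_{c-2}$, since the middle quotient contributes nothing.
Also $y_c=0$ below the connectivity of $Z$. Hence
\[
y_c\leq h_c+h_{c-2}+h_{c-4}+\cdots .
\]
By maximality, the right-hand side is the dimension of the abutment.
So $E_2=E_\infty$ in each fixed coweight, in degrees $d\ll0$.

Multiplication by $\rho$ preserves the coweight and lowers the degree.
Let $x\neq0$ be a class in $E_2$ of positive filtration and degree $\leq0$.
By \eqref{eq:inj}, the classes $\rho^kx$ are nonzero in $E_2$, and for large $k$ they are not boundaries.
So none of the $\rho^kx$ with $k\geq0$ is a boundary on any page.
Applying this to a class that detects an element of $\pi_{-1,0}Z$ proves (i).
It also shows that no differential leaves degree zero, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:real}
Standard sections exist over $\RR$.
\end{lemma}
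\begin{proof}
By \eqref{eq:DHOOreal}, the class $\sigma\tau_{i+1}$ is killed by $\rho$ in $\pi_\star(K\otimes M^0)$. So $\mu_{i+1}$ lies in the image of $\theta$.
Lemma~\ref{lem:bider}(i) now gives $\theta=\sum_{i\geq e}\mu_{i+1}\partial_i^2$ on $C^e$.
Thus $U$ preserves the level.
Each complex $(\Gamma'_i\otimes\Lambda(\mu_{i+1}),\theta)$ has homology $\FF_2$, so
\[
H(C^e,\theta)=\Lambda(\mu_e,\lambda_1,\lambda_2,\dots).
\]

By Lemma~\ref{lem:A}, each of these generators is hit on cells by a map to $M^e$ from a suspension of $H$ or of $H/2$.
If the generator has level $m$, then the cells of the source have degree $2m-1$ or $2m$.
The homotopy of $M^e/\Fil^m$ vanishes in degrees above $2m-2$, so the map lifts to $\Fil^m$.
Taking products, we obtain maps $T_m\to\Fil^m$ whose composites to $X_m$ are onto on $\theta$-homology. Here $T_m$ is a finite sum of suspensions of $H$ and $H/2$.

Let $T\to Z$ be either $T_n\to X_n$ or $\bigoplus_{m>n}T_m\to\Fil^{n+1}$. It is onto on $\theta$-homology.
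The module $K\otimes T$ is a sum of suspensions of $K$, so its $\rho$-Bockstein spectral sequence has no differentials.
Hence that of $K\otimes Z$ collapses at the page $H(\omega Z,\theta)$.
It follows that $\pi_\star(K\otimes Z)[\rho^{-1}]$ has rank $h_c$ in coweight $c$, and that it is a quotient of $\pi_\star(K\otimes T)[\rho^{-1}]$.

Now $K[\rho^{-1}]\simeq H[\rho^{-1}]/\tau^2$, and $T[\rho^{-1}]$ is free.
So the composite
\[
\pi_\star T[\rho^{-1}]\longrightarrow\pi_\star Z[\rho^{-1}]\longrightarrow\pi_\star(Z[\rho^{-1}]/\tau^2)
\]
is onto.
Therefore $\tau^2$ is injective on $\pi_\star Z[\rho^{-1}]$, which is bounded below in coweight.
By Nakayama's lemma, $Z$ is maximal and the first map is onto.

Consequently $Z_n$ is maximal, and $\Fil^n\to X_n$ has a section after inverting $\rho$.
By \eqref{eq:positive} and Lemma~\ref{lem:adams}(i), we have $\kappa_n=0$.
Since $U$ preserves the level, Lemma~\ref{lem:adams}(ii) lets us correct any section to a standard one.
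\end{proof}

\subsection{Descent to the integers}

Let $p$ be any prime again. In this subsection we work in the category of sparse modules over $\ZZ$.
Write $R\Gamma_S(Z)$ for the mapping spectrum from $H$ to the base change of $Z$ to $S$.
Recall $F_0$, $r$ and $\varepsilon$ from Lemma~\ref{lem:arith}.

\begin{lemma}\label{lem:theta}
There is a natural fiber sequence
\[
R\Gamma_\ZZ(Z)\longrightarrow R\Gamma_{F_0}(Z)\overset{\Theta}{\longrightarrow}R\Gamma_\CC(\Sigma^{0,-r}Z).
\]
\end{lemma}
\begin{proof}
Let $\mathcal F(Z)$ be the cofiber of the first map.
By Lemma~\ref{lem:arith}(ii), it vanishes on cells of weight less than $r$. So $\mathcal F(Z)\simeq\mathcal F(f_rZ)$.
Choose $g\in\mathrm{Aut}(\CC)$ with $\varepsilon(g)\neq0$.
The self-map $g-1$ of $R\Gamma_\CC$ is canonically null on $R\Gamma_\ZZ$. It therefore induces
\[
\mathcal F(f_rZ)\longrightarrow R\Gamma_\CC(f_rZ)\simeq R\Gamma_\CC(\Sigma^{0,-r}Z),
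\]
where the equivalence comes from multiplication by $\tau^r$.
For $Z=\Sigma^{0,w}H/p$ with $w\geq r$, both sides are $\FF_p$ in degree zero.
The source is generated by the torsor $\varepsilon$ with a trivialization over $F_0$, and the map sends it to its monodromy $\pm\varepsilon(g)$.
So the map is an equivalence for these $Z$.
By $p$-completeness it is an equivalence for cells, and both sides preserve colimits.
\end{proof}

\begin{lemma}\label{lem:operations}
The operations of degree zero on sparse modules over $\ZZ$ form a connected Hopf algebra $U_0$, graded by weight.
It preserves the level on $C^e$.
\end{lemma}
\begin{proof}
The cells are compact invertible generators.
So there are sparse modules $H_{F_0}$ and $H_\CC$ over $\ZZ$ with $R\Gamma_{F_0}=R\Gamma_\ZZ(H_{F_0}\otimes-)$ and $R\Gamma_\CC=R\Gamma_\ZZ(H_\CC\otimes-)$.
Their homotopy, and hence their cells, lie in weights $\leq0$.
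Lemma~\ref{lem:theta} gives a cofiber sequence $H\to H_{F_0}\to\Sigma^{0,-r}H_\CC$.
Moreover, $H_\CC=H_{F_0}$ for odd $p$, and $H_\CC\simeq H_{F_0}/\rho$ for $p=2$.
Both cells of $H/\rho$ have degree zero.
By descending induction on the weight, $\omega H_\CC$ lies in degree zero and is finite in each weight. In weight zero it is $\FF_p$.

The functor $\omega$ is represented by $H_\CC\otimes K$, so the Hopf algebra of all operations is dual to $\omega H_\CC\otimes\omega K$.
In particular, no operation raises the degree.
The operations of degree zero therefore form a Hopf subalgebra, and it is connected.
Now apply Lemma~\ref{lem:bider}(ii).
\end{proof}

\begin{proposition}\label{prop:integers}
Standard sections exist over $\ZZ$, and they give an equivalence $\bigoplus_{n\geq0}X^e_n\simeq M^e$.
\end{proposition}
\begin{proof}
Let $Z'_n=X_n^\vee\otimes\Fil^n$.
Lemmas~\ref{lem:closed} and \ref{lem:real} give a standard section $s\in\pi_0R\Gamma_{F_0}(Z'_n)$.
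Let $\bar s\in\omega Z_n'$ be its Hurewicz image.
We show that $\Theta(s)=0$.

Put $\tilde K=K$ for odd $p$, and $\tilde K=K/\rho$ for $p=2$.
Then $\pi_dR\Gamma_{F_0}(Z\otimes\tilde K)=\omega_{d,0}Z$ for all sparse $Z$.
Apply $\Theta$ for the module $Z\otimes\tilde K$, then the Hurewicz map, and then the projection of $\omega\tilde K$ onto its cell of bidegree $(0,0)$.
This defines an operation $\vartheta\in U_0$ of weight $r>0$.
By naturality for $Z\to Z\otimes\tilde K$, the Hurewicz image of $\Theta(s)$ is $\vartheta(\bar s)$.
By Lemma~\ref{lem:operations}, the inclusion $\bar s\colon C^e_n\to C^e_{\geq n}$ is $U_0$-linear. Hence $\vartheta(\bar s)=0$.

The image of $s$ in $X_n^\vee\otimes X_n$ is the identity, which is defined over $\ZZ$.
So $\Theta(s)$ comes from $\pi_{0,r}Z_n$, formed over $\CC$.
By \eqref{eq:positive} and Lemma~\ref{lem:free}(ii), this group injects into $\omega Z_n\subset\omega Z'_n$.
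Thus $\Theta(s)=0$.

By Lemma~\ref{lem:theta}, the section $s$ lifts to a map $X_n\to\Fil^n$ over $\ZZ$.
Its composite to $X_n$ is the identity on cells, hence an automorphism.
Precomposing with the inverse gives a standard section.
The sum of these sections is a map of modules of finite type, and it is an isomorphism on cells.
\end{proof}

\subsection{Finite coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Recall that $\bar M^1$ is the $p$-primary part of the augmentation ideal of $\MHH(\ZZ)$, and that $M^0/p=\MHH(\FF_p)$.
Take the unit as the section for $n=0$.
Proposition~\ref{prop:integers} gives \eqref{eq:Z} and \eqref{eq:Fp} over $\ZZ$, and pullback gives them over $S$.
The statements about products follow from Proposition~\ref{prop:filtration} and Lemma~\ref{lem:closed}.

Let $R=\ZZ/p^k$ with $k\geq2$.
By \cite[\S\S3--5]{KN}, we have $\THH_*(R/\mathbb S[z])=R[x]\otimes\Gamma(y)$ with $|x|=|y|=2$, where $x$ is a polynomial generator of the $p$-completion of $\THH_*(\ZZ/\mathbb S[z])$.
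The even part of $\THH_*(R)$ is the kernel of the derivation with $x\mapsto1$ and $\gamma_iy\mapsto c\,\gamma_{i-1}y$, where $c=kp^{k-1}$.
Following \cite[\S6]{KN}, put
\[
\sigma_i=\gamma_iy-c\,x\,\gamma_{i-1}y .
\]
Since $c^2=0$ in $R$, these classes lie in the kernel and satisfy $\sigma_i\sigma_j=\binom{i+j}{i}\sigma_{i+j}$.
They define a map of $\THH(\ZZ)$-modules
\[
\bigoplus_{i\geq0}\Sigma^{2i}\THH(\ZZ)\wedge_\ZZ R\longrightarrow\THH(R).
\]
After extension of scalars along $\THH(\ZZ)\to\ZZ$, the target becomes $\THH(R/\mathbb S[z])/x$. Its homotopy is free over $R$ on the $\sigma_i$.
Both modules are connective, so the map is an equivalence.

Finally $\M R=\M\ZZ\wedge_\ZZ R$, and the tensor with $S^1$ preserves pushouts. Hence
\[
\MHH(R)\simeq\MHH(\ZZ)\wedge_{\THH(\ZZ)}\THH(R)\simeq\bigoplus_{i\geq0}\Sigma^{2i,0}\MHH(\ZZ)/p^k .
\]
So $\MHH(R)$ is free over the algebra $\MHH(\ZZ)/p^k$ on the divided powers $\sigma_i$.
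Now \eqref{eq:Zpk} and its multiplicative properties follow from those of \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
The case $k=1$ is contained in \cite[Theorem 1.1]{DHOO}.
For $k\geq2$ it suffices to consider $\bar M^1/p^k$. We use the notation of Section~\ref{sec:closed}.
The homotopy of $T/p^k\simeq T\oplus\Sigma T$ is killed by $t$.
The homotopy of $Z'/p^k$ consists of submodules of the $J_n$ in even degrees, and of the modules $J_n/t^k\varpi^kJ_n$ in odd degrees.
The module $J_n/\varpi^kJ_n$ has a presentation of the same shape as that of $J_n$, so it has no $t$-torsion.
Hence the $t$-power torsion is the sum of the modules $\varpi^kJ_n/t^k\varpi^kJ_n$.
If $p^{k+1}\mid n$, then $\varpi^kJ_n$ is nonzero, finitely generated and without $t$-torsion.
After extension of scalars to $\ZZ_p[\tau]$, the least power of $\tau$ that kills the quotient is $\tau^{kq}$.
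\end{proof}

\subsection{The coefficient groups over a field}

Let $F$ be any field of characteristic different from $p$.
For a filtered Galois module $V$ as in Lemma~\ref{lem:lattice}, let $\mathcal D(V)$ be the following subcomplex of the continuous cochains of $\mathrm{Gal}(F^{\mathrm{sep}}/F)$.
In degree $i$ it consists of the cochains with values in $V^{\geq i}$ whose coboundary has values in $V^{\geq i+1}$.
This is Deligne's d\'ecalage.

\begin{corollary}\label{cor:galois}
Over $F$ we have
\[
\pi_{d,w}X^e_n\cong H^{2n-d}\bigl(\Tot\mathcal D(B_\bullet(\phi^e)_n^\vee(-w))\bigr),
\]
and the same holds with both sides reduced modulo $p^k$ at the level of complexes.
In particular, the groups $\JJ_p$ and $\MHH_\star(\ZZ/p^k)$ depend only on the absolute Galois group of $F$ and its cyclotomic character.
\end{corollary}
\begin{proof}
Let $L$ be a lattice with realization $V$.
The filtered complexes $R\Gamma_F(f_\bullet L)$ and $\mathcal D(V^{\geq\bullet})$ both map to the Galois cochains of $V^{\geq\bullet}$.
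On $\gr^w$, both maps are the inclusion of the truncation in cohomological degrees $\leq w$.
For the first this is the norm residue theorem \cite{Vo}, and for the second it follows from the definition.
So both are the connective cover for the Beilinson $t$-structure \cite[\S5.1]{BMS}, and $R\Gamma_F(L)\simeq\mathcal D(V)$ naturally in $L$.
Apply this to the cosimplicial lattice $\Sigma^{0,-w}\LL_n(B_\bullet(\phi^e))$, and use Theorem~\ref{thm:split}.
\end{proof}

\end{document}
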